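\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Deciding volume equivalence of subgroups of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

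\begin{abstract}
Two finitely generated subgroups of a free group $F$ are volume equivalent if their core graphs have the same total length for every free discrete action of $F$ on a tree. Kapovich, Levitt, Schupp and Shpilrain asked in 2004 whether this relation is decidable. We show that it is decidable for all subgroups of the free group of rank two. In every rank, we show that it is decidable for subgroups that meet all proper free factors trivially. The second result rests on a finiteness theorem: over the whole of Outer space, the core graph of such a subgroup takes only finitely many marked shapes. The general problem in rank at least three remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Trace identities in $\SL_2$ give rise to distinct closed curves on a surface that have equal length in every hyperbolic metric \cite{Horowitz,Leininger}. Kapovich, Levitt, Schupp and Shpilrain \cite{KLSS} studied the corresponding phenomenon for a free group $F$ acting on trees. They call two non-trivial finitely generated subgroups $H,K\le F$ \textbf{volume equivalent} if
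\[
\vol_T(H)=\vol_T(K)
\]
for every free and discrete isometric action of $F$ on an $\mathbb{R}$--tree $T$. Here $\vol_T(H)$ is the total length of the quotient by $H$ of the minimal $H$--invariant subtree. For cyclic subgroups this is \emph{translation equivalence} of their generators. Problem 8.5 of \cite{KLSS} asks whether volume equivalence is decidable.

Lee \cite{Lee} decided translation equivalence in the free group of rank two. Lee and Ventura \cite{LeeVentura} gave an algebraic characterisation of volume equivalence and showed that it does not preserve rank. Kapovich and Nagnibeda \cite{KN} discuss the relation in the setting of subset currents. We know of no earlier algorithm for non-cyclic subgroups.

There is a specific difficulty in passing from elements to subgroups. The length of a fixed word after a substitution is governed by one of finitely many cancellation patterns. The core graph of a subgroup is not, because an unbounded number of Nielsen moves may be needed to fold the images of its generators. This paper overcomes the difficulty in two situations, by different methods. It does not settle the problem in full: we give no decision procedure when $F$ has rank at least three and one of the subgroups is non-cyclic and meets a proper free factor non-trivially.

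The paper is organised as follows.

Section~\ref{sec:prelim} \textbf{(Half-spaces and equations)} We express volumes as counts of cosets that are split by certain subsets of the boundary of $F$. We then record the algorithmic tool used throughout. It combines the description of solution sets of equations due to Ciobanu, Diekert and Elder \cite{CDE} with Hilbert's basis theorem.

Section~\ref{sec:shapes} \textbf{(Subgroups with finitely many shapes)} An element of $F$ is \textbf{separable} if it lies in a proper free factor. We prove that if $H$ contains no non-trivial separable element, then only finitely many marked graphs occur as core graphs of $H$ (Theorem~\ref{thm:finite}). In other words, the image of the Outer space of $F$ in that of $H$ meets finitely many open simplices.

Section~\ref{sec:algorithm} \textbf{(An algorithm in arbitrary rank)} We compute these marked graphs and compare volumes on each of them. This decides volume equivalence for any two subgroups without non-trivial separable elements (Corollary~\ref{cor:main}).

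Section~\ref{sec:two} \textbf{(All subgroups in rank two)} For $F$ of rank two, we show that the coset counts are computed by finite automata reading a single positive word. This decides volume equivalence with no hypothesis on the subgroups (Theorem~\ref{thm:two}) and extends the theorem of Lee.

Section~\ref{sec:examples} \textbf{(Examples and the remaining case)} We illustrate both methods and state what is left open.

Throughout, $F$ is free of rank $n\ge2$ on a basis $\mathcal{A}$, with rose $R$ and Cayley tree $X$. Subgroups are non-trivial and finitely generated, and are given to an algorithm by generators. We use Stallings foldings \cite{Stallings83} without further comment.

\section{Half-spaces and equations}
\label{sec:prelim}

\subsection{Definitions}

An \textbf{$F$--tree} is a simplicial tree $T$ with a free minimal action of $F$, without inversions, and with invariant positive edge lengths. Since volumes only depend on minimal subtrees, it suffices to test volume equivalence on $F$--trees. Erasing the vertices of valence two gives the \textbf{natural edges}. The graph $F\backslash T$ has at most $3n-3$ of these.

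The space of ends of every $F$--tree is identified with $\partial F$. The minimal $H$--invariant subtree $T_H$ is the union of the lines with both ends in $\partial H$. We write
\[
Y_H=H\backslash X_H
\]
for the core graph of $H$ in the basis $\mathcal{A}$. It is a finite graph immersed in $R$.

For an oriented edge $e$ of a tree, let $C(e)$ be the set of ends towards which $e$ points. A \textbf{half-space} is a subset $U\subset\partial F$ of the form $C(e)$, where $e$ is an edge of some $F$--tree. It is both open and closed. We say that $U$ \textbf{splits} a set if that set meets both $U$ and its complement $U^c$. For any two edges of a tree, some side of one is disjoint from some side of the other. Hence for every half-space $U$ and every $g\in F$,
\begin{equation}
\label{eq:nested}
U\text{ does not split both }gU\text{ and }gU^c.
\end{equation}

Define
\[
\nu_H(U)=\#\{\,gH\in F/H \mid U\text{ splits }g\,\partial H\,\}.
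\]
This number is unchanged if $U$ is translated or replaced by its complement. For $\theta\in\Aut(F)$ we have $\nu_{\theta H}(\theta U)=\nu_H(U)$.

\begin{lemma}[Volume counts cosets]
\label{lem:count}
For every $F$--tree $T$,
\[
\vol_T(H)=\sum_e \operatorname{length}(e)\,\nu_H(C(e)),
\]
where $e$ runs over representatives of the $F$--orbits of unoriented edges. In particular, $H$ and $K$ are volume equivalent if and only if $\nu_H(U)=\nu_K(U)$ for every half-space $U$.
\end{lemma}

\begin{proof}
The edge $g^{-1}e$ lies in $T_H$ if and only if $C(e)$ splits $g\,\partial H$. The $H$--orbits of translates of $e$ correspond bijectively to the cosets $gH$. This gives the formula. The second statement follows by varying the edge lengths.
\end{proof}

\subsection{Identities on solution sets}

Let $\Sigma$ be a finite alphabet. A function $f\colon\Sigma^*\to\Q$ is \textbf{recognisable} if $f=\Lambda\circ\mu$, where $\mu\colon\Sigma^*\to M_d(\Q)$ is a homomorphism of multiplicative monoids and $\Lambda$ is a linear form. Direct sums and tensor products show that recognisable functions are effectively closed under linear combinations and products. The number of accepting runs of a non-deterministic finite automaton is recognisable. Special cases are the indicator function of a regular language, and the number of occurrences of a given letter in the $i$--th block of a word $w_1\#\cdots\#w_k$.

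An \textbf{EDT0L system} consists of a finite alphabet $\Delta\supseteq\Sigma$, a word $s\in\Delta^*$, and a finite automaton whose transitions are labelled by endomorphisms of $\Delta^*$. Its language consists of those words $h_1\circ\cdots\circ h_t(s)$ that lie in $\Sigma^*$, where $h_1,\ldots,h_t$ label a path from an initial state to a final state.

We encode a solution of a system of equations in a free group as $w_1\#\cdots\#w_k$, where $w_i$ is the reduced word assigned to the $i$--th unknown. Equations may contain constants.

\begin{theorem}[Ciobanu--Diekert--Elder \cite{CDE}]
\label{thm:CDE}
Given a finite system of equations in a non-abelian free group of finite rank, one can compute an EDT0L system whose language is the set of encoded solutions.
\end{theorem}

It makes no difference whether this is stated for systems or for single equations, since over such a group a finite system is effectively equivalent to one equation. The argument for the next result is a standard use of Hilbert's basis theorem; see \cite{BDSW,SMK}.

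\begin{proposition}[Testing identities]
\label{pro:test}
Given a finite system of equations in a non-abelian free group of finite rank and a recognisable function $f$, one can decide whether $f$ vanishes on all encoded solutions.
\end{proposition}

\begin{proof}
Take the EDT0L system of Theorem~\ref{thm:CDE} and write $f=\Lambda\circ\mu$. Extend $\mu$ to $\Delta^*$ by sending the letters outside $\Sigma$ to zero.

For each $\delta\in\Delta$, let $M_\delta$ be a $d\times d$ matrix of indeterminates, and let $S$ be the polynomial ring over $\Q$ in all their entries. For $w\in\Delta^*$, let $M_w$ be the corresponding product and put $P_w=\Lambda(M_w)\in S$. An endomorphism $h$ of $\Delta^*$ defines a ring endomorphism $h_*$ of $S$ by $M_\delta\mapsto M_{h(\delta)}$, and $h_*P_w=P_{h(w)}$.

For a state $q$, let $I_q^k$ be the ideal generated by the polynomials $P_{h_1\circ\cdots\circ h_t(s)}$ for all paths of length $t\le k$ from $q$ to a final state. Then
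\[
I_q^{k+1}=I_q^0+\sum_{q\xrightarrow{h}q'}S\cdot h_*(I_{q'}^k).
\]
The ideals increase with $k$, so there is $k$ with $I_q^{k+1}=I_q^k$ for all $q$. We can find such a $k$ using Gr\"obner bases, and the recursion shows that the ideals are constant from then on. Thus $f$ vanishes on all solutions if and only if, for each initial state $q$, the generators of $I_q^k$ vanish at the point $M_\delta=\mu(\delta)$.
\end{proof}

\section{Subgroups with finitely many shapes}
\label{sec:shapes}

The \textbf{shape} of $H$ in $T$ is the $H$--equivariant homeomorphism type of $T_H$. Equivalently, it is the topological graph $H\backslash T_H$ together with its marking by $H$. It does not depend on the edge lengths of $T$. A cyclic subgroup has a single shape.

\subsection{Hulls and limit lines}

Let $T$ be a locally finite tree without leaves and let $U$ be an open and closed set of ends of $T$. A \textbf{branch} of a finite subtree $B$ is an oriented edge that starts in $B$ and does not lie in $B$. By compactness, there is a finite subtree $B$ such that $U$ splits $C(e)$ for no branch $e$. A minimal such subtree is called a \textbf{hull} of $U$.

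\begin{lemma}
\label{lem:hull}
Let $B$ be a hull of $U$.
\begin{enumerate}
\item If $U$ splits both sides of some edge of $T$, then $B$ contains an edge.
\item If $v$ has valence one in $B$, then there are branches $d_1,d_2$ at $v$ with $C(d_1)\subseteq U$ and $C(d_2)\subseteq U^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B$ is a vertex, then each edge of $T$ has a side contained in $C(e)$ for some branch $e$. This proves (1). If (2) failed, we could remove $v$ and its edge from $B$, contrary to minimality.
\end{proof}

A pair $(\xi,\eta)$ of distinct points of $\partial F$ is a \textbf{limit line} if, for any neighbourhoods of $\xi$ and of $\eta$, some half-space splits both neighbourhoods. The set of limit lines is $F$--invariant and closed in the space of pairs of distinct points. In any graph $G=F\backslash T$, a limit line is represented by a bi-infinite reduced edge path.

The next lemma is a version of Whitehead's cut vertex lemma, and its proof follows the outermost piece argument of \cite{Stallings99}. A \textbf{direction} at a vertex is an oriented edge starting there, and a \textbf{turn} is a pair of distinct directions at one vertex.

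\begin{lemma}[Cut vertex]
\label{lem:cut}
Let the path $\lambda$ represent a limit line in $G=F\backslash T$. Then the directions at some vertex of $G$ can be partitioned as $\{\varepsilon\}\sqcup D_1\sqcup D_2$, with $D_1$ and $D_2$ non-empty, so that $\lambda$ takes no turn between $D_1$ and $D_2$.
\end{lemma}

\begin{proof}
Choose a segment $\sigma$ of a lift of $\lambda$ to $T$ that contains a lift of each turn taken by $\lambda$. There is a half-space $U$ that splits the set of ends beyond each end of $\sigma$. It therefore splits both sides of every edge of $\sigma$.

By Lemma~\ref{lem:hull}, a hull of $U$ in $T$ has a vertex $v$ of valence one. Let $\varepsilon$ be the direction at $v$ along the hull. Let $D_1$ and $D_2$ consist of the branches $d$ at $v$ with $C(d)\subseteq U$ and $C(d)\subseteq U^c$ respectively. Both sets are non-empty.

Suppose that $\lambda$ takes the image of a turn $\{d_1,d_2\}$ with $d_i\in D_i$. Then $gd_1$ and $gd_2$ lie in $\sigma$ for some $g\in F$. Hence $U$ splits $C(gd_1)\subseteq gU$ and $C(gd_2)\subseteq gU^c$. This contradicts \eqref{eq:nested}.
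\end{proof}

\begin{lemma}[Unfolding]
\label{lem:unfold}
Let the path $\lambda$ represent a limit line in $R$, and let $m\ge1$. There are a finite graph $G$ without vertices of valence one, a homotopy equivalence $\pi\colon G\to R$ taking edges to edges, and a path $\lambda_G$ in $G$ with $\pi\circ\lambda_G=\lambda$, such that some natural edge of $G$ consists of at least $2m$ edges.
\end{lemma}

\begin{proof}
Start with $G=R$. Given $(G,\pi,\lambda_G)$, note that $\lambda_G$ is reduced and represents the same limit line. Apply Lemma~\ref{lem:cut} to obtain a vertex $v$ and a partition of its directions.

Replace $v$ by two vertices $v_1,v_2$ and attach the directions in $D_i$ to $v_i$. Replace $\varepsilon$ by two edges $\varepsilon_1,\varepsilon_2$ that start at $v_1,v_2$ and both end at the terminal vertex of $\varepsilon$. If $\varepsilon$ is a loop, this terminal vertex is understood to be the $v_i$ with $\bar\varepsilon\in D_i$. Call the resulting graph $G'$. It has no vertex of valence one, and identifying $\varepsilon_1$ with $\varepsilon_2$ is a fold $G'\to G$ that is a homotopy equivalence.

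Each turn of $\lambda_G$ at $v$ lies in $\{\varepsilon\}\cup D_i$ for exactly one $i$. Sending that turn through $v_i$ lifts $\lambda_G$ to $G'$. We may therefore repeat the construction, gaining one edge each time. As there are never more than $3n-3$ natural edges, one of them eventually has at least $2m$ edges.
\end{proof}

\subsection{Limit lines force separable elements}

It is known that leaves of suitable laminations cannot be carried by finitely generated subgroups of infinite index \cite{BFH,Reynolds}, and related results have been proved using return words \cite{Berthe}. The following statement is in the same spirit. It has a weaker conclusion, but requires no irreducibility hypothesis.

\begin{proposition}
\label{pro:separable}
If both ends of a limit line lie in $\partial H$, then $H$ contains a non-trivial separable element.
\end{proposition}

\begin{proof}
Consider the reduced edge paths in $R$, indexed by $\Z$, that represent limit lines and lift to $Y_H$. They form a non-empty compact set that is invariant under the shift. Let $\Omega$ be a minimal non-empty closed invariant subset.

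For $\lambda\in\Omega$, let $P(\lambda)$ be the non-empty set of vertices of $Y_H$ occupied at time zero by lifts of $\lambda$. A lift is determined by any one of its vertices, so $|P|$ is invariant under the shift. If there is no lift of $\lambda$ through a given vertex, this is witnessed by a finite subpath. Hence $P(\lambda')\subseteq P(\lambda)$ for all $\lambda'$ near $\lambda$. Since each orbit is dense, $|P|$ is constant on $\Omega$, and so $P$ is locally constant. By compactness there is $m\ge1$ such that $P(\lambda)$ only depends on the $m$ edges before and the $m$ edges after time zero.

Fix $\lambda\in\Omega$. If $\lambda$ is periodic, increase $m$ to be at least its least period. Write $P_t$ for the set of positions at time $t$ of the lifts of $\lambda$. Lifting the subpath of $\lambda$ between times $s$ and $t$ gives a bijection $P_s\to P_t$.

Take $G$, $\pi$ and $\lambda_G$ from Lemma~\ref{lem:unfold}. Choose an oriented arc of $2m$ edges in a natural edge of $G$, and let $x$ be its middle vertex. An essential closed path in $G$ that misses an edge represents a separable element, because $G$ has no vertex of valence one. A closed path that crosses some edge exactly once represents a primitive element, which is also separable. It suffices to find a closed path $\alpha$ of either kind such that lifting $\pi\circ\alpha$ permutes a non-empty set of vertices of $Y_H$. A power of the corresponding element is then conjugate into $H$.

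Suppose first that a half-infinite subpath of $\lambda_G$ avoids $x$. Fix a lift of $\lambda$ to $Y_H$. At two times along this subpath, the position in $G$ and the position in $Y_H$ both agree. The path between these times is the required $\alpha$.

We may now assume that $\lambda_G$ visits $x$ infinitely often in both time directions. At each visit it runs through the whole arc, either positively or negatively. By the choice of $m$, the set $P_t$ at a visit only depends on this sign. Denote it by $P_+$ or $P_-$. Call the subpath between two consecutive visits a \emph{return}. There are three cases.

\begin{enumerate}
\item Some return has the same sign at both ends. It crosses each of the two edges at $x$ exactly once, and it permutes $P_+$ or $P_-$. Take this return for $\alpha$.

\item The signs alternate, and two distinct returns $\beta,\beta'$ start with the same sign. They leave and re-enter $x$ through the same edge and miss the other edge at $x$. Since they are distinct reduced paths, $\alpha=\beta\,\overline{\beta'}$ is essential. It misses an edge and permutes $P_+$ or $P_-$.

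\item The signs alternate, and there is only one return starting with each sign. Then $\lambda$ is periodic, with least period $p\le m$. Its lift to $X$ is the axis of an element of translation length $p$. The lift of $\pi$ to universal covers is equivariant and maps the line covering $\lambda_G$ isomorphically onto this axis. Hence $\lambda_G$ also has period $p$. This is impossible, since $\lambda_G$ crosses $2m$ distinct edges in succession.
\end{enumerate}
This completes the proof.
\end{proof}

\subsection{The finiteness theorem}

\begin{theorem}[Finitely many shapes]
\label{thm:finite}
If $H$ contains no non-trivial separable element, then $H$ has only finitely many shapes as $T$ ranges over all $F$--trees.
\end{theorem}

\begin{proof}
We may assume that $H$ is not cyclic. For each half-space $U$ that splits $\partial H$, choose a hull $B_U$ of $U\cap\partial H$ in $X_H$. We claim that the diameters of these hulls are bounded.

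Otherwise there are half-spaces $U_k$ and segments $\sigma_k$, each joining two vertices of valence one of $B_{U_k}$, whose lengths tend to infinity. Translate by elements of $H$ so that the midpoints stay in a compact set. After passing to a subsequence, the segments converge to a line in $X_H$, with ends $\xi$ and $\eta$. By Lemma~\ref{lem:hull}(2), $U_k$ splits the set of ends beyond each end of $\sigma_k$. For large $k$, these two sets lie in any given neighbourhoods of $\xi$ and $\eta$. So $(\xi,\eta)$ is a limit line, contrary to Proposition~\ref{pro:separable}. This proves the claim.

Each set $U\cap\partial H$ is a union of sets of ends of branches of $B_U$. Since $H$ acts cocompactly on the locally finite tree $X_H$, the sets $U\cap\partial H$ fall into finitely many $H$--orbits.

Let $T$ be an $F$--tree. Distinct oriented natural edges of $T_H$ determine distinct sets of the form $U\cap\partial H$. These sets form an $H$--invariant family, so there are only finitely many possibilities for the family. Give each natural edge of $T_H$ length one. The translation length of $h\in H\setminus\{1\}$ is then the number of $\langle h\rangle$--orbits of members of the family that contain the attracting but not the repelling fixed point of $h$. Hence only finitely many length functions arise. A minimal free action of a non-abelian free group on a tree is determined by its length function \cite{CullerMorgan}, and the result follows.
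\end{proof}

\section{An algorithm in arbitrary rank}
\label{sec:algorithm}

The proof of Theorem~\ref{thm:finite} gives no bound on the number of shapes. We now show that the shapes can nevertheless be listed, and that volumes can be compared on each of them.

\subsection{Equations for a shape}

Let $F'$ be a free group with a fixed basis of $3n-3$ letters. For a homomorphism $\varphi\colon F\to F'$, let $M$ be the $n\times(3n-3)$ matrix of exponent sums of the words $\varphi(a)$, $a\in\mathcal{A}$, and put
\[
D(\varphi)=\det(MM^\intercal).
\]
Call $\varphi$ \textbf{admissible} if $D(\varphi)\ne0$. In this case $\varphi(F)$ is free of rank $n$, so $\varphi$ is injective because $F$ is Hopfian. The minimal $\varphi(F)$--invariant subtree of the Cayley tree of $F'$ is then an $F$--tree, denoted $T_\varphi$.

\begin{lemma}
\label{lem:admissible}
Every $F$--tree whose natural edges have integer lengths is equivariantly isometric to $T_\varphi$ for some admissible $\varphi$. Hence these trees realise all shapes, and it suffices to test volume equivalence on them.
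\end{lemma}

\begin{proof}
Assign a different basis letter $c_e$ of $F'$ to each natural edge $e$ of the quotient graph, and label $e$ by $c_e^{\operatorname{length}(e)}$. This defines an immersion into the rose of $F'$ that is injective on first homology. The last statement follows from the linearity in Lemma~\ref{lem:count}.
\end{proof}

Fix a basis $h_1,\ldots,h_r$ of $H$, written as words in $\mathcal{A}$. A \textbf{marked graph} for $H$ is a finite connected graph $\Gamma$ together with based loops $\gamma_1,\ldots,\gamma_r$ such that $h_j\mapsto\gamma_j$ defines an isomorphism $H\to\pi_1(\Gamma)$. We require all valences to be at least three, except that $\Gamma$ is a single loop if $r=1$. Marked graphs are identified up to graph isomorphism and conjugation of the marking. This identification is decidable.

Let $E(\Gamma)$ be the following system of equations in $F'$. The unknowns are $y_a$ for $a\in\mathcal{A}$, one further unknown $t$, and $x_e$ for each edge $e$ of $\Gamma$, with the convention $x_{\bar e}=x_e^{-1}$. The equations are
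\begin{equation}
\label{eq:shape}
h_j(y)=t\,\gamma_j(x)\,t^{-1},\qquad 1\le j\le r.
\end{equation}
A solution determines a homomorphism $\varphi$ by $\varphi(a)=y_a$. Call the solution \textbf{tight} if every $x_e$ is non-trivial and, at each vertex, the reduced words $x_e$ for the directions $e$ at that vertex begin with distinct letters. Tightness is a regular condition, so its indicator function $\chi_\Gamma$ is recognisable. The functions $D$ and
\[
V_\Gamma=\sum_e|x_e|,
\]
with the sum taken over unoriented edges, are polynomials in letter counts. So they are recognisable too.

\begin{lemma}[Tight solutions are core graphs]
\label{lem:tight}
Let $\varphi$ be admissible. Then $H$ has shape $\Gamma$ in $T_\varphi$ if and only if $\varphi$ comes from a tight solution of $E(\Gamma)$. For every such solution, $V_\Gamma=\vol_{T_\varphi}(H)$.
\end{lemma}

\begin{proof}
Tightness says that labelling each edge $e$ by $x_e$ defines an immersion of $\Gamma$ in the rose of $F'$. Equations \eqref{eq:shape} say that this immersion induces $\varphi|_H$ up to conjugation. Since $\Gamma$ has no vertex of valence one, its universal cover then embeds equivariantly as the minimal $\varphi(H)$--invariant subtree. This gives the shape and the volume. Conversely, if the shape is $\Gamma$, the labels of the core graph of $\varphi(H)$ and a suitable conjugator give a tight solution.
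\end{proof}

\subsection{Listing the shapes}

Call two marked graphs \textbf{adjacent} if one is obtained from the other by collapsing a forest. Each marked graph has finitely many neighbours, and these can be listed. By the connectedness of the spine of Outer space \cite{CV}, any two marked graphs for $F$ are joined by a sequence of adjacent ones.

\begin{proposition}
\label{pro:list}
There is an algorithm that, given a subgroup $H$ with finitely many shapes, halts and returns the list of its shapes.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:admissible} and~\ref{lem:tight}, a marked graph $\Gamma$ is a shape of $H$ if and only if $\chi_\Gamma D$ is non-zero on some solution of $E(\Gamma)$. This is decidable by Proposition~\ref{pro:test}.

The set of shapes is connected under adjacency. Indeed, let $T\to T'$ be induced by collapsing a forest in $F\backslash T$. This map takes $T_H$ onto $T'_H$. The fibres of its restriction to $T_H$ are intersections of $T_H$ with finite trees, and so are finite trees. Therefore the shapes of $H$ in $T$ and $T'$ are equal or adjacent.

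Start with the shape of $Y_H$. Test each neighbour of each shape found so far, and add those that are shapes. When no new shape appears, the list is complete.
\end{proof}

\subsection{Comparing volumes}

\begin{theorem}[Decidability for finitely many shapes]
\label{thm:algorithm}
There is an algorithm that, given two subgroups $H,K\le F$ that each have finitely many shapes, decides whether they are volume equivalent.
\end{theorem}

\begin{proof}
List the shapes of $H$ and of $K$ using Proposition~\ref{pro:list}. For each shape $\Gamma$ of $H$ and each shape $\Gamma'$ of $K$, form the union of $E(\Gamma)$ and $E(\Gamma')$, with only the unknowns $y_a$ in common. By Lemmas~\ref{lem:admissible} and~\ref{lem:tight}, $H$ and $K$ are volume equivalent if and only if, for each of these finitely many systems, the recognisable function
\[
\chi_\Gamma\,\chi_{\Gamma'}\,D\cdot(V_\Gamma-V_{\Gamma'})
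\]
vanishes on all solutions. Now apply Proposition~\ref{pro:test}.
\end{proof}

Together with Theorem~\ref{thm:finite}, this gives our first main result.

\begin{corollary}
\label{cor:main}
In every free group of finite rank, volume equivalence is decidable for pairs of subgroups each of which is cyclic or contains no non-trivial separable element.
\end{corollary}

\begin{remark}
The hypothesis need not be checked in advance. The procedure can be run on any pair of subgroups, and its answer is correct whenever it halts.
\end{remark}

\section{All subgroups in rank two}
\label{sec:two}

In this section $F=\langle a,b\rangle$, and we write $\bar a=a^{-1}$ and $\bar b=b^{-1}$. A subgroup may have infinitely many shapes, so we work with the counts $\nu_H$ instead. The graph $Y_H$ stays fixed, and the half-space varies. For a letter $z$, let $C(z)\subset\partial F$ be the set of infinite reduced words beginning with $z$.

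\subsection{Standard pairs}

A \textbf{standard pair} consists of positive words $u=u'a$ and $v=v'b$ such that
\begin{equation}
\label{eq:standard}
uv=c\,ab,\qquad vu=c\,ba
\end{equation}
for some positive word $c$. Here positive words may be empty. Such pairs are familiar from the theory of Sturmian words \cite[Chapter 2]{Lothaire}. Since $|c|=|u'|+|v'|$, both $u'$ and $v'$ are prefixes of $c$.

By \eqref{eq:standard}, the endomorphism $\psi$ given by $\psi(a)=u$ and $\psi(b)=v$ fixes the commutator $\kappa=\bar b\bar a ba$. We use two classical results of Nielsen \cite{Nielsen}. First, $\Out(F)\cong\GL_2(\Z)$. Second, every endomorphism fixing $\kappa$ is an automorphism, induced by an orientation preserving homeomorphism of the one-holed torus with boundary $\kappa$. We call $\psi$ a \textbf{standard automorphism}.

Let $\mathcal{S}$ be the group of the eight automorphisms that permute $\{a,b,\bar a,\bar b\}$, and let
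\[
\mathcal{U}=\{\,C(a),\ C(b),\ C(\bar a),\ C(\bar b),\ C(a)\cup C(\bar a)\,\}.
\]

\begin{lemma}[Reduction to standard pairs]
\label{lem:reduce}
The subgroups $H$ and $K$ are volume equivalent if and only if
\[
\nu_{sH}(\psi U)=\nu_{sK}(\psi U)
\]
for all $s\in\mathcal{S}$, all $U\in\mathcal{U}$ and all standard automorphisms $\psi$.
\end{lemma}

\begin{proof}
The quotient of an $F$--tree is a rose, a theta graph or a barbell. A non-separating edge survives the collapse of some maximal tree, so its half-spaces are images of $C(a)$ under automorphisms. The half-spaces of the separating edge of a barbell are the images of $C(a)\cup C(\bar a)$ under automorphisms. Thus the half-spaces are exactly the sets $\theta U$ with $\theta\in\Aut(F)$ and $U\in\mathcal{U}$.

The pair $(a,b)$ is standard. If $(u,v)$ is standard, then so are $(u,uv)$ and $(vu,v)$. Hence standard automorphisms realise all matrices in $\SL_2(\Z)$ with non-negative entries.

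In any matrix in $\GL_2(\Z)$, the products of the entries on the two diagonals do not have opposite signs. So the matrix can be made non-negative by changing the signs of rows and columns, and then given determinant one by exchanging the columns if necessary. It follows that every automorphism is, up to an inner automorphism, of the form $s^{-1}\psi s'$ with $s,s'\in\mathcal{S}$ and $\psi$ standard.

Inner automorphisms act on $\partial F$ by translations, and $s'$ permutes $\mathcal{U}$ up to complements. The result now follows from Lemma~\ref{lem:count}.
\end{proof}

\subsection{Half-spaces along a word}

Fix a standard pair. Regard $c$ as a path in $X$ starting at the identity, with vertices numbered $0,\ldots,k$, where $k=|c|$. For a letter $z$, write $z_i$ for the direction labelled $z$ at the vertex $i$. The branches of $c$ are the directions $z_i$ that do not run along $c$. Their sets of ends partition $\partial F$.

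\begin{lemma}[Colouring the branches]
\label{lem:colour}
For each branch $e$ of $c$, the set $C(e)$ is contained in
\[
\begin{array}{ll}
\psi C(\bar b) & \text{if $e=\bar b_i$ with $i\le|u'|$, or $e=a_i$ with $i<|u'|$},\\[2pt]
\psi C(a) & \text{if $e=\bar b_i$ with $i>|u'|$, or $e=a_i$ with $i\ge|u'|$},\\[2pt]
\psi C(b) & \text{if $e=\bar a_i$ with $i>|v'|$, or $e=b_i$ with $i\ge|v'|$},\\[2pt]
\psi C(\bar a) & \text{if $e=\bar a_i$ with $i\le|v'|$, or $e=b_i$ with $i<|v'|$}.
\end{array}
\]
\end{lemma}

\begin{proof}
Thicken $R$ to a one-holed torus using the cyclic order $\bar b,a,b,\bar a$ of the directions. The universal cover is a thickening of $X$, and it induces a cyclic order on $\partial F$. Each of its boundary lines marks a gap in this order.

Let $\omega$ be the boundary line that passes the corner $(\bar a,\bar b)$ at the identity. Its stabiliser is $\langle\kappa\rangle$. At a vertex $g$, the corners
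\[
(\bar a,\bar b),\quad(\bar b,a),\quad(a,b),\quad(b,\bar a)
\]
are passed by the lines $g\omega$, $ga\omega$, $gab\omega$ and $gb\omega$ respectively. Hence $\omega$, $a\omega$, $ab\omega$ and $b\omega$ cut $\partial F$ into the four consecutive intervals $C(\bar b)$, $C(a)$, $C(b)$ and $C(\bar a)$.

The automorphism $\psi$ preserves the cyclic order and sends the gap $g\omega$ to $\psi(g)\omega$. So the images of the four intervals are cut out by
\[
\omega,\qquad u'a\,\omega,\qquad c\,ab\,\omega,\qquad v'b\,\omega.
\]
These lines pass, respectively, the corner $(\bar a,\bar b)$ at the vertex $0$, the corner $(\bar b,a)$ at $|u'|$, the corner $(a,b)$ at $k$, and the corner $(b,\bar a)$ at $|v'|$.

Starting at the first of these corners and walking around $c$, we meet the branches in the order
\[
\bar b_0,\ a_0,\ \bar b_1,\ a_1,\ \ldots,\ \bar b_k,\ a_k,\ b_k,\ \bar a_k,\ \ldots,\ b_0,\ \bar a_0,
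\]
where the directions along $c$ are omitted. Cutting this list at the four corners gives the statement.
\end{proof}

A \textbf{maximal lift} of $c$ is a lift to $Y_H$ of a subpath of $c$, possibly a single vertex, that does not extend to a lift of a longer subpath. It \textbf{sees} the branch $z_i$ if $i$ lies in the subpath and the corresponding vertex of $Y_H$ has a direction labelled $z$.

\begin{lemma}[Counting lifts]
\label{lem:lifts}
Let $U\in\mathcal{U}$. Then $\nu_H(\psi U)$ is the number of maximal lifts of $c$ that see both a branch $e$ with $C(e)\subseteq\psi U$ and a branch $e'$ with $C(e')\subseteq\psi U^c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:colour}, $\psi U$ is a union of sets of ends of branches. If it splits $g\,\partial H$, then the tree $gX_H$ has ends in two different branches and therefore meets $c$.

For a fixed vertex $p$ of $X$, the cosets $gH$ with $p\in gX_H$ correspond bijectively to the vertices $Hg^{-1}p$ of $Y_H$. Since $gX_H\cap c$ is connected, the cosets for which $gX_H$ meets $c$ correspond bijectively to the maximal lifts. Finally, $X_H$ has no leaves. So $g\,\partial H$ meets $C(e)$ for a branch $e$ if and only if the corresponding maximal lift sees $e$.
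\end{proof}

\subsection{The algorithm}

\begin{theorem}[Decidability in rank two]
\label{thm:two}
There is an algorithm that decides whether two non-trivial finitely generated subgroups of the free group of rank two are volume equivalent.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduce}, it suffices to decide, for given $H$, $K$ and $U\in\mathcal{U}$, whether $\nu_H(\psi U)=\nu_K(\psi U)$ for all standard $\psi$.

Consider first the standard pairs with $|u'|\le|v'|$. Write $u'=x$, $v'=xy$ and $c=xyz$. These pairs correspond to the solutions in positive words of the system
\begin{equation}
\label{eq:two}
xa\,xyb=xyz\,ab,\qquad xyb\,xa=xyz\,ba
\end{equation}
in $F$. Positivity is a regular condition.

We claim that there is a computable recognisable function $f_H$ such that $f_H(x\#y\#z)=\nu_H(\psi U)$ for every positive solution. A maximal lift is determined by its first position on $c$ and its first vertex in $Y_H$. Annotate the word $x\#y\#z$ with one position and one vertex. A finite automaton reading the annotated word can do the following:
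\begin{enumerate}
\item check that the lift does not extend backwards;
\item follow the lift forwards for as long as it exists;
\item record whether the lift sees branches on both sides of $\psi U$.
\end{enumerate}
For the last step, note that whether a direction is a branch depends only on the two adjacent letters of $c$. By Lemma~\ref{lem:colour}, the side on which a branch lies depends only on its label and on whether its vertex is before, at or after each of the two symbols $\#$.

Take a deterministic automaton accepting the annotations that pass these tests. Forgetting the annotation gives a non-deterministic automaton whose accepting runs correspond bijectively to the lifts counted in Lemma~\ref{lem:lifts}. This proves the claim.

Apply Proposition~\ref{pro:test} to the system \eqref{eq:two} and to the product of $f_H-f_K$ with the indicator function of positivity. The pairs with $|v'|\le|u'|$ are treated in the same way, writing $v'=x$ and $u'=xy$.
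\end{proof}

\section{Examples and the remaining case}
\label{sec:examples}

\subsection{Subgroups without separable elements}

\begin{example}
Suppose that $H$ is not cyclic and that the label of each natural edge of $Y_H$ contains every reduced word of length two. Then every non-trivial element of $H$ has a complete Whitehead graph. By Whitehead's lemma \cite{Stallings99}, the Whitehead graph of a separable element is disconnected or has a cut vertex. So Corollary~\ref{cor:main} applies to $H$.

This condition is generic. For a fixed number of independent uniformly random reduced words of length $N$, with probability tending to one as $N\to\infty$, folding leaves the middle third of each word untouched and each middle third contains every reduced word of length two.
\end{example}

\subsection{A computation in rank two}

\begin{example}
Let $H=\langle a\rangle$ and $(u,v)=(ba,b)$. Then $c=b$, $|u'|=1$ and $|v'|=0$. The graph $Y_H$ is a loop labelled $a$, so there are two maximal lifts, one at each vertex of $c$. By Lemma~\ref{lem:colour}, the first sees branches in $\psi C(\bar b)$ and $\psi C(\bar a)$, and the second sees branches in $\psi C(a)$ and $\psi C(b)$. Hence
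\[
\nu_H(\psi C(a))=\nu_H(\psi C(b))=1,\qquad \nu_H\big(\psi(C(a)\cup C(\bar a))\big)=2.
\]
This agrees with the fact that $a=v^{-1}u$ crosses each loop of the barbell marked by $(u,v)$ once, and crosses its separating edge twice.
\end{example}

\subsection{What remains open}

\begin{remark}
Suppose that $H$ and $K$ lie in a free factor $L$ of $F$. Every $F$--tree contains an $L$--tree, and every $L$--tree arises in this way. So $H$ and $K$ are volume equivalent in $F$ if and only if they are volume equivalent in $L$. Both main results may therefore be applied inside $L$. In particular, Theorem~\ref{thm:two} covers any two subgroups of a free factor of rank two.
\end{remark}

The method of Section~\ref{sec:algorithm} needs some hypothesis, since a non-cyclic free factor has infinitely many shapes. The method of Section~\ref{sec:two} depends on a cyclic order on $\partial F$ that every automorphism preserves or reverses, and this is special to rank two. The following part of the problem of Kapovich, Levitt, Schupp and Shpilrain is therefore left open.

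\begin{question}
Let $F$ have rank at least three. Is volume equivalence decidable for pairs in which one subgroup is non-cyclic and contains a non-trivial separable element?
\end{question}

\end{document}
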